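\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\DeclareMathOperator{\SecondMax}{max2}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Sig}{\mathcal{S}}
\newcommand{\Rev}{\mathbf{Rev}}
\newcommand{\one}{\boldsymbol{1}}

\begin{document}

\title{A Short Proof that Signaling for Revenue Maximization is NP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An auctioneer who knows more than the bidders about the good on sale can raise her revenue by choosing what to tell them.
Emek, Feldman, Gamzu, Paes Leme, and Tennenholtz showed that in a second-price auction with Bayesian valuations, the decision version of this problem is NP-complete, even with three bidders.
We give a simpler proof of their theorem.
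Our reduction from MAX-CUT uses one Bayesian outcome per edge, uniform distributions, and valuations in $\{0,1\}$.
Its analysis is a single inequality on three numbers, summed over the edges and the signals.
The same inequality shows that the optimal revenue is NP-hard to approximate within any ratio above $50/51$.
\end{abstract}

\section{Introduction}

A publisher selling an advertising impression usually knows more about the viewer than the advertisers do.
If she discloses everything, each impression may interest only one advertiser, and a second-price auction then earns little.
If she discloses nothing, the advertisers bid only for an average viewer.
She may do better by pooling some impressions and separating others, a practice known as \emph{conflation}~\cite{LM}.

Emek, Feldman, Gamzu, Paes Leme, and Tennenholtz~\cite{EFGPT} formulated this choice as the problem of \emph{revenue maximization by signaling (RMS)}.
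Nature draws a good, the auctioneer announces a signal that depends on it, and the bidders compete in a second-price auction.
If the auctioneer knows the valuations, a linear program finds the best signaling scheme.
The main theorem of~\cite{EFGPT} is that if she knows only a distribution over the valuations, then the problem is NP-complete, already for three bidders.

Their proof reduces from MAX-CUT.
The vertices become goods, and a cut becomes a scheme with two signals.
The difficulty lies in the converse, since a scheme may split the goods fractionally among many signals.
They overcome it by adding three kinds of penalty outcomes to the outcomes that represent edges, with weights $K_1 \gg K_2 \gg 1$.
A sequence of exchange arguments then turns an optimal scheme into a mixture of cuts.

\subsection*{Our Results}

We prove the same theorem (Theorem~\ref{thm:main}) with no penalty outcomes, no large weights, and no exchange arguments.
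Given a graph, we take one good per vertex and two extra goods.
A random edge $uv$ is drawn; bidder $1$ wants $u$, bidder $2$ wants $v$, and bidder $3$ wants the extra goods.
If there are $k$ edges and $m$ goods, and the maximum cut has size $C^*$, then the optimal revenue is exactly
\[
\frac{k + C^*}{km} \ .
\]

The idea is that the second of three bids is their median.
When bidders $1$ and $2$ agree, they set the price themselves.
When they disagree, the price depends on bidder $3$, whose bid is the same for every edge.
A signal can therefore profit from cutting edges only in proportion to its share of the extra goods, and these shares have a fixed sum.
This bounds the revenue of every scheme directly, optimal or not.

We also give a short proof of membership in NP.
The only outside facts used for Theorem~\ref{thm:main} are the NP-hardness of MAX-CUT, Carath\'eodory's theorem, and the polynomial solvability of linear programs.
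Since there are no penalties to dilute the cut value, the reduction also rules out a multiplicative approximation scheme unless $\mathrm{P} = \mathrm{NP}$ (Theorem~\ref{thm:apx}).
Approximability was left open in~\cite{EFGPT}.

\subsection*{Related Work}

The closest work is the original proof in~\cite{EFGPT}, whose arXiv version we use for comparison; we know of no other proof of the theorem.
We keep from it the choice of MAX-CUT, the roles of bidders $1$ and $2$ on an edge, the two-signal scheme of a cut, and the idea of slicing signals into level sets and averaging the resulting cuts.
What is new is the role of bidder $3$, who in~\cite{EFGPT} values the two endpoints of the edge, and the inequality that this change makes available.
Integrating over level sets is a standard device, familiar from the Lov\'asz extension~\cite{Lovasz}.
Our proof of membership in NP also combines known ideas: bounding the number of signals by Carath\'eodory's theorem (see, e.g.,~\cite{BCKS}), and obtaining a linear program by fixing the two highest bidders~\cite{EFGPT,MS}.

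Cheng et al.~\cite{Cheng} gave an \emph{additive} polynomial-time approximation scheme for RMS with bounded valuations.
This is consistent with Theorem~\ref{thm:apx}, because the revenue in our instances is at most $2/m$.
Hardness results are known for several neighboring problems: deterministic schemes~\cite{GNS}, schemes with a limited number of signals~\cite{DIR}, auctions with many slots~\cite{BCMRG}, and zero-sum and routing games~\cite{BCKS}.
None of these concerns unrestricted signaling in a single-item second-price auction.

\section{The Model}
\label{sec:model}

We follow the definitions of~\cite{EFGPT}.

\subsection*{Auctions and Signaling Schemes}

A \emph{probabilistic single-item auction (PSA)} has $n \geq 2$ bidders, $m$ goods, and $k$ \emph{Bayesian outcomes}.
Good $j \in [m]$ is on sale with probability $p(j)$.
Independently, outcome $\ell \in [k]$ occurs with probability $q(\ell)$, and then bidder $i$ has value $V_\ell(i,j) \geq 0$ for good $j$.
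The auctioneer sees the good but not the outcome.
Each bidder knows her own values but does not see the good.

A \emph{signaling scheme} with $s$ signals is a function $\Sig : [s] \times [m] \to \Reals_{\geq 0}$ satisfying
\begin{equation} \label{eq:valid}
\sum_{\sigma \in [s]} \Sig(\sigma, j) = 1 \qquad \forall j \in [m] \ .
\end{equation}
The auctioneer commits to $\Sig$ in advance, and announces $\sigma$ with probability $\Sig(\sigma,j)$ when the good is $j$.

\subsection*{The Optimization Problem}

Every bidder bids her expected value given the signal, and the winner pays the second-highest bid.
Write $\Psi_\ell(i,j) = p(j) V_\ell(i,j)$, and let $\SecondMax$ denote the second-largest entry of a list, counted with multiplicity.
By Bayes' rule, the bid of bidder $i$ multiplied by the probability of $\sigma$ is $\sum_j \Sig(\sigma,j) \Psi_\ell(i,j)$.
The expected revenue is therefore
\begin{equation} \label{eq:rev}
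\Rev(\Sig) = \sum_{\sigma \in [s]} \sum_{\ell \in [k]} q(\ell) \,
\SecondMax_{i \in [n]} \Big\{ \sum_{j \in [m]} \Sig(\sigma,j) \Psi_\ell(i,j) \Big\} \ .
\end{equation}
The RMS problem is to maximize~\eqref{eq:rev} over all schemes, with any number of signals.
In its \emph{decision version}, the input is a PSA with rational data and a rational number $R$, and the question is whether some scheme has $\Rev(\Sig) \geq R$.

\section{Optimal Signaling Schemes --- Hardness with Three Bidders}
\label{sec:hard}

Membership in NP is proved in Section~\ref{sec:np}.
Here we prove hardness by a reduction from MAX-CUT.
For a simple graph $G = (W,E)$ and a set $U \subseteq W$, let $\partial(U)$ be the set of edges with exactly one endpoint in $U$, and let $C^* = \max_U |\partial(U)|$.
Given $G$ and an integer $C$, it is NP-hard to decide whether $C^* \geq C$~\cite{GJS}.
We may assume that $E$ is non-empty.

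\subsection*{The Reduction}

The goods are the vertices of $G$ and two extra goods $x$ and $y$, so $m = |W| + 2$.
The Bayesian outcomes are the edges, so $k = |E|$.
Both $p$ and $q$ are uniform.
There are three bidders, whose values in the outcome $uv \in E$ are as follows (the endpoints of each edge are ordered arbitrarily).
\begin{center}
\begin{tabular}{c||c|c|c|c|c}
 & $u$ & $v$ & $x$ & $y$ & other goods \\
\hline
bidder $1$ & $1$ & $0$ & $0$ & $0$ & $0$ \\
bidder $2$ & $0$ & $1$ & $0$ & $0$ & $0$ \\
bidder $3$ & $0$ & $0$ & $1$ & $1$ & $0$
\end{tabular}
\end{center}
Given a scheme $\Sig$, put $a_\sigma = \Sig(\sigma,x) + \Sig(\sigma,y)$.
Then $\sum_\sigma a_\sigma = 2$ by~\eqref{eq:valid}, and~\eqref{eq:rev} becomes
\begin{equation} \label{eq:graph}
km \cdot \Rev(\Sig) = \sum_{\sigma \in [s]} \sum_{uv \in E}
\SecondMax \{ a_\sigma, \Sig(\sigma,u), \Sig(\sigma,v) \} \ .
\end{equation}
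We show that the maximum of~\eqref{eq:graph} is $k + C^*$.

\subsection*{From Cuts to Schemes}

Let $U$ be a maximum cut.
Consider the scheme that announces which of the two sets $U \cup \{x\}$ and $(W - U) \cup \{y\}$ contains the good.
Both signals have $a_\sigma = 1$, so each edge contributes $1$ to~\eqref{eq:graph} for each of the two sets that it meets.
A cut edge meets both sets and any other edge meets one.
The total is $k + C^*$.

\subsection*{From Schemes to Cuts}

The converse rests on one observation, in which $\one[\cdot]$ denotes the indicator of a condition.

\begin{observation} \label{obs:median}
For all $a, b, c \geq 0$,
\[
2 \SecondMax\{a,b,c\} ~\leq~ b + c + \int_0^a \big| \one[b > t] - \one[c > t] \big| \, dt \ .
\]
\end{observation}
\begin{proof}
Fix $t \geq 0$ and let $\alpha = \one[a > t]$, $\beta = \one[b > t]$, and $\gamma = \one[c > t]$.
Then
\[
2 \cdot \one\big[ \SecondMax\{a,b,c\} > t \big]
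~=~ 2 \SecondMax\{\alpha,\beta,\gamma\}
~\leq~ \beta + \gamma + \alpha \, |\beta - \gamma| \ .
\]
Indeed, if $\beta = \gamma$, then both sides of the inequality equal $2\beta$, and otherwise it reads $2\alpha \leq 1 + \alpha$.
Now integrate over $t \geq 0$.
\end{proof}

Let $\Sig$ be any scheme, and define its \emph{level sets} $U_{\sigma,t} = \{ u \in W : \Sig(\sigma,u) > t \}$.
Apply Observation~\ref{obs:median} to each term of~\eqref{eq:graph}, with $a = a_\sigma$, $b = \Sig(\sigma,u)$, and $c = \Sig(\sigma,v)$.
The integrand is $1$ if $uv \in \partial(U_{\sigma,t})$ and $0$ otherwise.
Hence
\begin{align}
2km \cdot \Rev(\Sig)
~&\leq~ \sum_{uv \in E} \sum_{\sigma \in [s]} \big( \Sig(\sigma,u) + \Sig(\sigma,v) \big)
+ \sum_{\sigma \in [s]} \int_0^{a_\sigma} |\partial(U_{\sigma,t})| \, dt \nonumber \\
&\leq~ 2k + 2 \max_{\sigma,t} |\partial(U_{\sigma,t})| \label{eq:upper} \\
&\leq~ 2k + 2C^* \ , \nonumber
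\end{align}
where the second line uses~\eqref{eq:valid} and $\sum_\sigma a_\sigma = 2$.

The optimal revenue is thus $(k + C^*)/(km)$.
In particular, $C^* \geq C$ if and only if some scheme has revenue at least $R = (k + C)/(km)$.
The PSA and $R$ can be written down in polynomial time.
Together with Lemma~\ref{lem:np} below, this proves the theorem of Emek et al.

\begin{theorem} \label{thm:main}
In the Bayesian setting, the decision version of RMS is NP-complete.
It is NP-hard even when $n = 3$, all valuations lie in $\{0,1\}$, and $p$ and $q$ are uniform.
\end{theorem}

\subsection*{Hardness of Approximation}

Inequality~\eqref{eq:upper} also shows that a nearly optimal scheme has a level set that is a nearly maximum cut.
This gives the following consequence, proved in the appendix.

\begin{theorem} \label{thm:apx}
Fix $\rho > 50/51$.
Unless $\mathrm{P} = \mathrm{NP}$, no polynomial-time algorithm always finds a scheme with at least $\rho$ times the optimal revenue, even under the restrictions of Theorem~\ref{thm:main}.
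\end{theorem}

\section{Bounding the Size of a Certificate}
\label{sec:np}

A scheme may have many signals and irrational entries, so it cannot serve as a certificate as it stands.
We first limit the number of signals, and then certify only who the two highest bidders are.

\begin{lemma} \label{lem:np}
The decision version of RMS is in NP, with $n$, $m$, and $k$ all part of the input.
\end{lemma}
\begin{proof}
Let $\Sig$ be a scheme.
Write $z_\sigma = \Sig(\sigma,\cdot) \in \Reals^m$, and let $f(z_\sigma)$ be the contribution of $\sigma$ to~\eqref{eq:rev}.
Note that $f(cz) = c f(z)$ for $c \geq 0$.
Carath\'eodory's theorem for cones~\cite{Schrijver} states that a non-negative combination of vectors in $\Reals^d$ is a non-negative combination of at most $d$ of them.
Applied in $\Reals^{m+1}$, it gives
\[
\big( 1, \dots, 1, \Rev(\Sig) \big)
~=~ \sum_\sigma \big( z_\sigma, f(z_\sigma) \big)
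~=~ \sum_\sigma c_\sigma \big( z_\sigma, f(z_\sigma) \big) \ ,
\]
where all $c_\sigma \geq 0$ and at most $m+1$ of them are non-zero.
The vectors $c_\sigma z_\sigma$ thus form a scheme with the same revenue.
After deleting or adding zero vectors, we may assume that $s = m+1$.

The certificate lists a pair $P_{\sigma,\ell}$ of distinct bidders for every $\sigma \in [m+1]$ and $\ell \in [k]$.
The verifier accepts if there are real numbers $\Sig(\sigma,j) \geq 0$ and $r_{\sigma,\ell}$ that satisfy~\eqref{eq:valid} and
\[
\sum_{\sigma,\ell} q(\ell) \, r_{\sigma,\ell} \geq R \ , \qquad
r_{\sigma,\ell} \leq \sum_{j \in [m]} \Sig(\sigma,j) \Psi_\ell(i,j)
\quad \forall \sigma, \ \forall \ell, \ \forall i \in P_{\sigma,\ell} \ .
\]
This is a rational linear system of polynomial size, so its feasibility can be decided in polynomial time~\cite{Khachiyan}.
The second-largest entry of a list is at least $r$ if and only if two of its entries are at least $r$.
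Hence, by~\eqref{eq:rev}, some certificate is accepted if and only if some scheme with $m+1$ signals has revenue at least $R$.
\end{proof}

\appendix
\section*{Appendix}

\begin{proof}[Proof of Theorem~\ref{thm:apx}]
Suppose that a polynomial-time algorithm achieves the ratio $\rho = 1 - \epsilon$, where $0 \leq \epsilon < 1/51$.
Run it on the PSA built from a graph $G$, and let $\Sig$ be its output.
Each signal has at most $|W| + 1$ distinct level sets, so we can find in polynomial time a level set $U$ that maximizes $|\partial(U)|$.
By~\eqref{eq:upper},
\[
k + |\partial(U)| ~\geq~ km \cdot \Rev(\Sig) ~\geq~ (1 - \epsilon)(k + C^*) \ .
\]
A uniformly random cut contains half of the edges on average, so $k \leq 2C^*$.
Therefore
\[
|\partial(U)| ~\geq~ C^* - \epsilon (k + C^*) ~\geq~ (1 - 3\epsilon) \, C^* \ ,
\]
and $1 - 3\epsilon > 16/17$.
Approximating MAX-CUT within any fixed ratio above $16/17$ is NP-hard~\cite{Hastad}, also for unweighted graphs~\cite{CST}.
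Hence $\mathrm{P} = \mathrm{NP}$.
\end{proof}

The same proof turns any hardness threshold $\theta$ for MAX-CUT into the threshold $(2 + \theta)/3$ for RMS.
A recent preprint~\cite{OpenAI}, on which we do not rely, announces that $\theta$ can be taken to be the Goemans--Williamson constant.
This would lower $50/51$ to about $0.96$.

\end{document}
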